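\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{Endomorphisms of the Artin group of type $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The endomorphisms of the braid groups were classified by Castel, Chen--Kordek--Margalit and Orevkov. Castel--Paris and Paris--Soroko did the same for the Artin groups of types $D_n$ $(n\geq 6)$ and $B_n$ $(n\geq 5)$. In this article, we treat the exceptional type $F_4$. We show that an endomorphism of this group either factors through the product of two three-strand braid groups, or agrees modulo the center with a composite of an inner automorphism, the diagram symmetry and the inversion. Every homomorphism to another irreducible spherical Artin group of rank at most four factors through the same product. As an application, we obtain an analogue of Lin's tameness theorem for holomorphic self-maps of the regular orbit space.
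\end{abstract}
\maketitle

\section{Introduction}

In 1947, Artin \cite{Artin} determined the transitive homomorphisms from the braid group $\Br_n$ to the symmetric group $S_n$. Lin developed this into a method for studying homomorphisms between braid groups and holomorphic maps between configuration spaces \cite{Lin1,Lin2}. The automorphisms of $\Br_n$ were found by Dyer--Grossman \cite{DG}, and the injective endomorphisms for $n\geq4$ by Bell--Margalit \cite{BM}. All endomorphisms were later classified by Castel \cite{Castel}, Chen--Kordek--Margalit \cite{CKM} and Orevkov \cite{Orevkov}. See \cite{DHMS} for maps which change the number of strands.

The same classification problem arises for every Artin group of spherical type. It was solved by Castel--Paris \cite{CP} for $D_n$ $(n\geq 6)$ and by Paris--Soroko \cite{PS} for $B_n$ $(n\geq5)$. Holomorphic maps in types $B$ and $D$ had been studied by Zinde \cite{Zinde}. The proofs in \cite{CP,PS} rest on embeddings into mapping class groups, and they do not cover the exceptional types.

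Let $A$ be the Artin group of type $F_4$. Among the types $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$, it is the only one whose commutator subgroup is not perfect. Indeed, if the two middle generators are made to commute, we get a surjection
$$q:A\longrightarrow \Br_3\times\Br_3 .$$
Hence $A$ has many endomorphisms which are not injective and have non-abelian image. It also has the standard endomorphisms. These are obtained from the inner automorphisms, the diagram symmetry and the inversion by multiplying the generators by central elements.

In this article, we prove that \emph{every endomorphism of $A$ is standard or factors through $q$} (Theorem \ref{main}). The answer has the same shape as for $\Br_4$, where the non-standard endomorphisms pass through $\Br_4\to\Br_3$. The exposition is divided into three parts.

The first part (\S\ref{pre1}--\S\ref{sec:deg}) decides when a homomorphism factors through $q$. As in Lin's method \cite{Lin1}, we begin with the induced map to the finite Coxeter group. (The surjective ones were studied in \cite{CohenParis}, but we need all of them.) The perfectness of the commutator subgroup is replaced by a vanishing result for the coinvariants of $\ker q$ (Lemma \ref{coinv}). This settles the homomorphisms to the other spherical Artin groups of rank at most four (Theorem \ref{targets}).

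The second part (\S\ref{pre2}--\S\ref{sec:main}) shows that the remaining endomorphisms are standard. We use the lift to $A$ of a regular element of order four in the sense of Springer \cite{Springer}. By a theorem of Bessis \cite{Bessis}, its centralizer is mapped isomorphically onto a factor of $\Br_3\times\Br_3$. We first determine the endomorphism on this centralizer, and then on the whole group.

The third part (\S\ref{sec:hol}--\S\ref{sec:ex}) gives the application to holomorphic maps (Theorem \ref{hol}) and examples of endomorphisms which factor through $q$. We do not sort the homomorphisms $\Br_3\times\Br_3\to A$ into conjugacy classes.

\section{Preliminary I}\label{pre1}

\subsection{Notations}
The group $A$ has generators $a,b,c,d$ and relations
\begin{gather*}
aba=bab,\quad bcbc=cbcb,\quad cdc=dcd,\\
ac=ca,\quad ad=da,\quad bd=db.
\end{gather*}
\begin{itemize}
\item $W$ is the Weyl group of type $F_4$, acting on $V=\C^4$. The projection $\pi:A\to W$ sends $a,b,c,d$ to the reflections in the roots
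$$e_2-e_3,\quad e_3-e_4,\quad e_4,\quad \tfrac12(e_1-e_2-e_3-e_4).$$
The long roots are $\pm e_i\pm e_j$.
\item $V^\circ$ is the complement of the mirrors, and $M=V^\circ/W$. We have $A=\pi_1(M)$ and $P:=\ker\pi=\pi_1(V^\circ)$ \cite{Brieskorn}.
\item $\delta=abcd$ and $\Delta=\delta^6$. The element $\Delta$ generates the center of $A$, and $\pi(\Delta)=-1$ \cite{BS}.
\item $\gamma$ is the automorphism $a\leftrightarrow d$, $b\leftrightarrow c$, and $\iota$ is the automorphism which inverts each generator.
\item $\ell_1:A\to\Z$ is the exponent sum in $a,b$, and $\ell_2=\ell_1\gamma$.
\item $\sigma_1,\ldots,\sigma_{n-1}$ are the usual generators of $\Br_n$. We define $q_1:A\to\Br_3$ by $a\mapsto\sigma_1$, $b\mapsto\sigma_2$, $c\mapsto1$, $d\mapsto 1$, and put $q=(q_1,q_1\gamma)$. The kernel $K$ of $q$ is the normal closure of $cbc^{-1}b^{-1}$.
\end{itemize}

\begin{definition}
A homomorphism $\varphi$ from $A$ to a group is \emph{degenerate} if it factors through $q$, that is, if $\varphi(b)$ and $\varphi(c)$ commute. The \emph{transvections} of an endomorphism $\varphi$ of $A$ are the endomorphisms
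$$\varphi_{k,l}(g)=\varphi(g)\,\Delta^{k\ell_1(g)+l\ell_2(g)}\qquad(k,l\in\Z).$$
Let $\mathcal G$ be the group generated by $\gamma$, $\iota$ and the inner automorphisms. An endomorphism is \emph{standard} if it is a transvection of an element of $\mathcal G$.
\end{definition}

Being standard is preserved by transvections and by composition with elements of $\mathcal G$ on either side.

\subsection{Residual nilpotence}
We use the following theorem of Marin.

\begin{theorem}[\cite{Marin}]\label{marin}
Pure Artin groups of spherical type are residually torsion-free nilpotent.
\end{theorem}

\begin{corollary}\label{Lambda}
Let $A'$ be an irreducible spherical Artin group whose Coxeter group contains $-1$. Then the preimage $\Lambda\subset A'$ of $\{\pm1\}$ is residually torsion-free nilpotent.
\end{corollary}
\begin{proof}
Let $P'$ be the pure group and $\Delta'$ the Garside element, which is central. Then $\Lambda/\langle\Delta'\rangle\cong P'/\langle\Delta'^2\rangle$. Since $\Delta'^2$ winds once around each mirror, this quotient is isomorphic to the kernel of one winding number $P'\to\Z$. By the exponent sum, $\Lambda$ embeds in $(\Lambda/\langle\Delta'\rangle)\times\Z$.
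\end{proof}

\subsection{Reflection groups in dimension four}\label{quat}
Identify $\mathbb R^4$ with the quaternions. The maps $x\mapsto lxr^{-1}$ and $\tau:x\mapsto\bar x$ give
$$O(4)/\{\pm1\}=(SO(3)\times SO(3))\rtimes\langle\tau\rangle,$$
where $\tau$ exchanges the factors. The reflection in a unit vector $r$ is $x\mapsto-r\bar xr$, and its class is $(r,r^{-1})\tau$. In suitable positions, the unit roots of $F_4$ and $H_4$ form the binary octahedral and the binary icosahedral group \cite{CS}. So the images of $W(F_4)$ and $W(H_4)$ lie in
$$\Gamma_G=(G\times G)\rtimes\langle\tau\rangle ,$$
where $G$ is the symmetric group $S_4$ and the alternating group $\mathfrak A_5$ respectively. We call the elements of $G\times G$ \emph{even}, and the other elements \emph{odd}. In both cases,
\begin{equation}\label{cent3}
C_G(y)=\langle y\rangle\quad\text{for every $y\in G$ of order $3$.}
\end{equation}

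\section{Degenerate homomorphisms}\label{sec:deg}

\subsection{Homomorphisms to $\Gamma_G$}

\begin{lemma}\label{three}
Let $u\neq v$ be elements of $G$ or of $\Gamma_G$ with $uvu=vuv$. Then $\langle u,v\rangle$ has a non-central element of order $3$.
\end{lemma}
\begin{proof}
In $\langle u,v\rangle$, the element $(uv)^3$ is central. The element $uv$ is not, because it conjugates $u$ to $v$. Hence the $3$-part of $uv$ is not central. There is no element of order $9$.
\end{proof}

\begin{lemma}\label{finite}
A non-degenerate homomorphism $A\to\Gamma_G$ sends each of $a,b,c,d$ to a conjugate of $\tau$, hence to the class of a reflection.
\end{lemma}
\begin{proof}
We denote the images by the same letters. Since $b$ and $c$ do not commute, we have $a\neq b$ and $c\neq d$. By Lemma \ref{three}, each of the centralizers of $a$ and of $d$ has a non-central element of order $3$. Recall also that $a$ is conjugate to $b$, and $c$ to $d$.

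An odd element is conjugate to $(k,1)\tau$ for some $k\in G$. The centralizer of $(k,1)\tau$ is generated by this element and its even part $\{(x,x)\mid x\in C_G(k)\}$. If $k\neq1$ and the centralizer has an element of order $3$, then $C_G(k)$ is cyclic by \eqref{cent3}, and the centralizer is abelian. Thus each of $a,b,c,d$ which is odd is conjugate to $\tau$. It remains to show that $a$ and $d$ are odd.

Suppose that both are even. Let $a_i,b_i,c_i,d_i$ be the components in the $i$-th factor. If $a_i=b_i$, then $b_i$ commutes with $c_i$. Otherwise $\langle a_i,b_i\rangle$ has trivial centralizer in $G$, by Lemma \ref{three} and \eqref{cent3}. Then $d_i=1$, and so $c_i=1$. Hence $b$ and $c$ commute, which is a contradiction.

By symmetry, the only other case is that $a$ is even and $d$ is odd. We may assume $d=\tau$. Then $a=(x,x)$ and $b=(x',x')$, where $x$ and $x'$ are conjugate and do not commute. The odd involution $c$ has the form $(g,g^{-1})\tau$, and $cd=(g,g^{-1})$ has order $3$. Since $a$ commutes with $cd$, we have $x=g^{\pm1}$ by \eqref{cent3}. The relation $bcbc=cbcb$ says that $b$ commutes with $cbc=(gx'g^{-1},g^{-1}x'g)$. By \eqref{cent3} again, $g$ normalizes $\langle x'\rangle$. As $g$ and $x'$ have order $3$, they commute. So $x$ commutes with $x'$, which is a contradiction.
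\end{proof}

\subsection{Coinvariants of $K$}
We say that a finite group satisfies the condition $(*)$ if its elements of $3$-power order generate a subgroup with abelian Sylow $2$-subgroups. The condition passes to subgroups and to quotients. It holds for dihedral groups. It also holds for $\Gamma_G$, whose elements of order $3$ lie in $\mathfrak A_4\times\mathfrak A_4$ or in $\mathfrak A_5\times\mathfrak A_5$.

\begin{lemma}\label{coinv}
Let $N\supset K$ be a normal subgroup of finite index in $A$ such that $A/N$ satisfies $(*)$. Then $K/[K,N]$ is a torsion group.
\end{lemma}
\begin{proof}
Put $U=(K/[K,N])\otimes\C$. This is a representation of $A/N$, generated by the class $u$ of $cbc^{-1}b^{-1}$. The actions of $\langle a,b\rangle$ and $\langle c,d\rangle$ on $U$ commute. We claim that
\begin{equation}\label{rel}
ba\,u=au-u,\qquad cd\,u=du-u,\qquad bc\,u=-u.
\end{equation}
For $g\in\langle a,b\rangle$, let $f(g)$ be the class of $cgc^{-1}g^{-1}$. Then $f(gh)=f(g)+gf(h)$, $f(a)=0$ and $f(b)=u$. The equality $f(aba)=f(bab)$ is the first relation. The second follows in the same way from $g\mapsto bgb^{-1}g^{-1}$ on $\langle c,d\rangle$. The third is obtained by substituting $cb=(cbc^{-1}b^{-1})bc$ into $(cb)^2=(bc)^2$.

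Assume that $u\neq0$. The third relation gives $\C[b]u=\C[c]u$. This space contains a vector $v\neq0$ with
$$bv=\lambda v,\qquad cv=\mu v,\qquad\lambda\mu=-1 .$$
Since $v\in\C[c]u$, the first relation in \eqref{rel} holds for $v$. Since $v\in\C[b]u$, so does the second. Put $w=av$. The first relation and $abav=babv$ give
$$bw=w-v,\qquad aw=w+\lambda(w-v).$$
So $U_1=\C v+\C w$ is stable under $\langle a,b\rangle$. We have $\lambda\neq1$, because $b$ acts with finite order. If $\dim U_1=1$, then $w=\lambda v$ and $\lambda^2-\lambda+1=0$. The same statements hold for $\mu$ and $U_2=\C v+\C\,dv$. In particular $\lambda,\mu\neq\pm1$. A product of two primitive sixth roots of unity is not $-1$. Hence one of $U_1,U_2$ has dimension two, and by symmetry we may assume that it is $U_1$.

Let $H$ be the image of $\langle a,b\rangle$ in $GL(U_1)$. It is finite. It is non-abelian, since $av\neq bv$. Its image in $PGL(U_1)$ is generated by two conjugate elements of order at least $3$, as $b$ has eigenvalues $1$ and $\lambda$. So this image is neither cyclic nor dihedral, and it contains $\mathfrak A_4$. Therefore the elements of $3$-power order in $H$ generate a group which has a $2$-subgroup mapping onto a Klein four-group. This $2$-subgroup is non-abelian, because a finite abelian subgroup of $GL_2(\C)$ has cyclic image in $PGL_2(\C)$. This contradicts $(*)$.
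\end{proof}

\begin{proposition}\label{lift}
Let $\varphi:A\to A'$ and $p:A'\to\Gamma$ be homomorphisms, where $\Gamma$ is a finite group satisfying $(*)$ and $\ker p$ is residually torsion-free nilpotent. If $p\varphi$ is degenerate, so is $\varphi$.
\end{proposition}
\begin{proof}
Put $N=\ker p\varphi$. It suffices to show that $K$ has trivial image in each torsion-free nilpotent quotient $\bar N$ of $N$. The upper central series $(Z_i)$ of $\bar N$ has torsion-free factors. If the image of $K$ is non-trivial, take the least $i$ such that it lies in $Z_i$. We obtain a non-zero homomorphism $K/[K,N]\to Z_i/Z_{i-1}$, contrary to Lemma \ref{coinv}.
\end{proof}

\subsection{Targets of rank at most four}

\begin{theorem}\label{targets}
\begin{enumerate}
\item Let $A'$ be an irreducible spherical Artin group of rank at most four, not of type $F_4$. Then every homomorphism $A\to A'$ is degenerate.
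\item Let $\varphi$ be a non-degenerate endomorphism of $A$. After composing $\varphi$ with an element of $\mathcal G$ and taking a transvection, we have $\pi\varphi=\pi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\varphi:A\to A'$ be non-degenerate, where $A'$ is irreducible of rank at most four, with Coxeter group $W'$. Clearly the rank is not one.

In a dihedral group, the centralizer of a non-abelian subgroup is central. So a homomorphism from $A$ to a dihedral group either identifies $a$ with $b$, or sends $d$ and $c$ to a central element. It is degenerate in both cases. By Theorem \ref{marin} and Proposition \ref{lift}, the rank is not two.

Thus $W'$ is $W(F_4)$, or a reflection subgroup of $W(B_4)\subset W(F_4)$, or a reflection subgroup of $W(H_4)$. Let $p:A'\to\Gamma_G$ be the map given by \S\ref{quat}. Its kernel is residually torsion-free nilpotent, by Theorem \ref{marin} or Corollary \ref{Lambda}. Hence $p\varphi$ is non-degenerate. By Lemma \ref{finite}, it sends $a,b,c,d$ to the classes of reflections $r_a,r_b,r_c,r_d\in O(4)$.

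No power of a product of two reflections equals $-1$. Hence $r_ar_b$, $r_br_c$, $r_cr_d$ have orders $3$, $4$, $3$, and the other pairs commute. These conditions force the four reflections to be distinct. So their roots can be chosen to have the angles of a simple system of type $F_4$. In particular $|p(A')|$ is divisible by $576$. If $W'\neq W(F_4)$, then $|p(A')|$ divides $192$ or $7200$. This proves (1).

Let $A'=A$. The four reflections lie in $W$, since $-1\in W$. After composing with $\gamma$, we may assume that $r_a,r_b$ have long roots and $r_c,r_d$ have short roots. The isometry which sends the simple roots to these roots preserves the root system. Hence it lies in $W$. After an inner automorphism, $\pi\varphi$ agrees with $\pi$ on the generators up to signs. Conjugate generators have the same sign, so a transvection removes the signs.
\end{proof}

\section{Preliminary II}\label{pre2}

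\subsection{Commuting elements of $P$}
Let $R$ be the set of the $24$ reflections of $W$. The winding numbers around the mirrors identify $H_1(P)$ with $\Z^R$. We write $t_s$ $(s\in R)$ for the basis, $\mathbf 1=\sum_s t_s$, and $[g]$ for the class of $g\in P$. Conjugation by $A$ permutes the $t_s$ through $W$, and $[x^2]=t_{\pi(x)}$ for each generator $x$.

For $J\subset\{a,b,c,d\}$, let $A_J$ be the subgroup generated by $J$, and let $z_J$ be the square of its Garside element. Then $z_J$ is central in $A_J$, and $[z_J]$ is the sum of the $t_s$ with $s\in\pi(A_J)$. In particular $[\Delta^2]=\mathbf 1$.

The next lemma is the usual source of the local resonance components of an arrangement \cite{Falk}.

\begin{lemma}\label{res}
Let $R_\Pi\subset R$ be the set of reflections whose roots lie in a plane $\Pi$ spanned by two roots. If $g,h\in P$ commute, then the restrictions of $[g]$, $[h]$, $\mathbf 1$ to $R_\Pi$ are linearly dependent.
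\end{lemma}
\begin{proof}
The mirrors of $R_\Pi$ belong to a pencil. It maps $V^\circ$ to a sphere with $|R_\Pi|$ punctures. The fundamental group of the latter is free, with abelianization $\Z^{R_\Pi}/\Z\mathbf 1$. The images of $g$ and $h$ lie in a cyclic subgroup of it.
\end{proof}

Abelian subgroups of maximal rank will be used much as in the work of Ivanov--McCarthy \cite{IM} on mapping class groups.

\begin{lemma}\label{torus}
Let $T\subset P$ be generated by four commuting elements with linearly independent classes. If $g\in P$ centralizes $T$ and $[g]=0$, then $g=1$.
\end{lemma}
\begin{proof}
The space $V^\circ$ is an affine variety of dimension four, and it is aspherical \cite{Deligne}. So $P$ is torsion-free and contains no $\Z^5$. Hence $g^n\in T$ for some $n>0$. Since $T$ injects into $H_1(P)$, we get $g^n=1$.
\end{proof}

The following two subgroups satisfy the hypothesis:
\begin{equation}\label{tori}
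T_b=\langle b^2,z_{bc},z_{abc},\Delta^2\rangle,\qquad T_c=\langle c^2,z_{bc},z_{abc},\Delta^2\rangle .
\end{equation}

\subsection{Parabolic subgroups}\label{sec:par}
A conjugate of some $A_J$ is called a parabolic subgroup. We put $X=A_{bc}$. Its Garside element $(bc)^2$ is central in $X$. For the following facts, see \cite{CGGW} and \cite{Godelle}.

\begin{theorem}\label{parab}
\begin{enumerate}
\item[(i)] The intersection of two parabolic subgroups is parabolic.
\item[(ii)] If a parabolic subgroup contains $g^n$ with $n\neq0$, then it contains $g$.
\item[(iii)] An element of $A$ which commutes with $(bc)^2$ normalizes $X$.
\item[(iv)] A parabolic subgroup of $A$ contained in $X$ is a parabolic subgroup of the Artin group $X$.
\end{enumerate}
\end{theorem}

Forgetting the mirrors of the reflections outside $\pi(X)$ gives a retraction $r:P\to P\cap X$. The class $[r(g)]$ is obtained from $[g]$ by setting the coordinates outside $\pi(X)$ to zero.

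\subsection{Braids with three and four strands}

\begin{lemma}\label{br3}
Let $u\neq v$ be elements of $\Br_3$ with $uvu=vuv$. Assume that $u^2$ is conjugate to $\sigma_1^{2m}$ with $m\neq0$. Then $m=\pm1$, and the pair $(u,v)$ is conjugate to $(\sigma_1^m,\sigma_2^m)$.
\end{lemma}
\begin{proof}
For a primitive vector $e\in\Z^2$, put $S_e(x)=x+\det(e,x)e$. There is a surjection $\Br_3\to SL_2(\Z)$ with $\sigma_1\mapsto S_{(1,0)}$ and $\sigma_2\mapsto S_{(0,1)}$. A braid is determined by its exponent sum and its image in $PSL_2(\Z)$. The centralizer of a parabolic element of $PSL_2(\Z)$ is infinite cyclic. Hence $u$, and so $v$, is conjugate to $\sigma_1^m$.

Let $S_e^m$ and $S_f^m$ be the images of $u$ and $v$. They are distinct and satisfy the braid relation, so they do not commute. The cube of their product commutes with both, so the product has order $3$ in $PSL_2(\Z)$. Its trace $2-m^2\det(e,f)^2$ is therefore $\pm1$. This gives $m=\pm1$ and $\det(e,f)=\pm1$. We may change the sign of $f$, and then $(e,f)$ is the image of the standard basis under an element of $SL_2(\Z)$.
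\end{proof}

Let $P_4\subset\Br_4$ be the pure braid group. Its first homology has the basis $t_{ij}$ $(1\le i<j\le4)$.

\begin{lemma}\label{br4}
Let $g\in P_4$ have the class $mt_{23}$ with $m\neq0$. If the centralizer of $g$ in $P_4$ has image of rank at least four in $H_1(P_4)$, then $g$ is conjugate to $\sigma_1^{2m}$ in $\Br_4$.
\end{lemma}
\begin{proof}
The center of $P_4$ is cyclic, and its generator has the class $\sum t_{ij}$. The quotient is the pure mapping class group of the sphere with five punctures, which is torsion-free. The image $\bar g$ of $g$ is non-trivial, and its centralizer cannot be generated by two elements.

This centralizer fixes each curve of the canonical reduction system of $\bar g$ \cite{BLM,FM}. If the system is empty, then $\bar g$ is pseudo-Anosov and the centralizer is cyclic. If it has two curves, the centralizer is $\Z^2$. So the system is one curve. Its stabilizer is a central extension of a free group by the group generated by the Dehn twist. Since centralizers of non-trivial elements of a free group are cyclic, $\bar g$ is a power of the twist.

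The twist is represented by a conjugate of $\sigma_1^2$ or of $(\sigma_1\sigma_2)^3$, with class $t_{ij}$ or $t_{ij}+t_{ik}+t_{jk}$. Comparing with $mt_{23}$, we see that the first case holds, that the power is $m$, and that no central factor occurs.
\end{proof}

\subsection{A regular element of order four}
Put $\rho=\delta^3$, so that $\rho^4=\Delta^2$. The element $\pi(\rho)$ is regular of order four. Its centralizer in $W$ acts on its $\sqrt{-1}$-eigenspace as the complex reflection group $G_8$ \cite{Springer}, and the braid group of $G_8$ is $\Br_3$ \cite{BMR}. Hence \cite[Theorem 12.4]{Bessis} gives the following.

\begin{theorem}\label{bessis}
Every $g\in A$ with $g^4=\Delta^2$ is conjugate to $\rho$. The centralizer $C$ of $\rho$ in $A$ is isomorphic to $\Br_3$.
\end{theorem}

\begin{lemma}\label{C}
The group $C$ contains $\delta$ and $bc$, and $q_1:C\to\Br_3$ is an isomorphism.
\end{lemma}
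\begin{proof}
The defining relations give
$$bc\,\delta\,bc=ba\,(cbcb)\,dc=(bab)\,cb\,(cdc)=aba\,cb\,dcd=\delta^2 .$$
Thus $\rho=\delta^3=(bc\,\delta)^2$ commutes with $\delta$ and $bc$. Their images $\sigma_1\sigma_2$ and $\sigma_2$ generate $\Br_3$. The group $\Br_3$ is finitely generated and residually finite, hence Hopfian. So the surjection $q_1:C\to\Br_3$ is injective.
\end{proof}

\section{Classification of endomorphisms}\label{sec:main}

In \S\ref{s1}--\S\ref{s3}, $\varphi$ is an endomorphism of $A$ with $\pi\varphi=\pi$. It preserves $P$, and induces a $W$-equivariant endomorphism $\Phi$ of $H_1(P)$.

\subsection{The action on homology}\label{s1}

\begin{proposition}\label{scalar}
After replacing $\varphi$ by $\varphi_{k,l}$ with suitable even $k,l$, the map $\Phi$ is the multiplication by an odd integer $m$.
\end{proposition}
\begin{proof}
Let $s=\pi(a)$. The centralizer of $s$ in $W$ has five orbits on $R$. The table lists their roots, their sizes, and our names for the coefficients of $\Phi t_s$ on them. Orthogonality refers to the root of $s$.
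$$
\begin{array}{c|c|c|c|c}
\text{root of }s&\text{long},\ \perp&\text{other long}&\text{short},\ \perp&\text{other short}\\ \hline
1&3&8&6&6\\
p_0&p_1&p_2&p_3&p_4
\end{array}
$$
By equivariance, the same table describes $\Phi t_{s'}$ for every reflection $s'$ with a long root. Write $\varphi(a)=pa$ with $p\in P$. Then $\Phi t_s=[p]+s[p]+t_s$. So $p_0$ is odd and $p_1$ is even.

We apply Lemma \ref{res} to $g=\varphi(a^2)$ and $h=\varphi(z_{ab})$. On the plane with the roots $e_3-e_4$, $e_1-e_3$, $e_1-e_4$, we have
$$[g]=(p_2,p_2,p_1),\qquad [h]=(p_0+2p_2,\ p_1+2p_2,\ p_1+2p_2).$$
On the plane with the roots $e_3-e_4$, $e_3+e_4$, $e_3$, $e_4$, we have
$$[g]=(p_2,p_2,p_4,p_3),\qquad [h]=(p_0+2p_2,\ p_1+2p_2,\ \ast,\ \ast).$$
In both cases, the first two entries agree for $[g]$ and for $\mathbf 1$, and differ for $[h]$. So the linear relation does not involve $[h]$, and $[g]$ is constant on both planes. Hence $p_1=p_2=p_3=p_4$, that is,
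$$\Phi t_s=(p_0-p_1)t_s+p_1\mathbf 1 .$$
The transvection with $k=-p_1$ removes the last term. The same argument for $\gamma\varphi\gamma$ treats the short roots. So we may assume that $\Phi$ is the multiplication by an odd $m$ on the long roots, and by an odd $m'$ on the short roots.

Finally, $\varphi(b^2)$ and $\varphi(z_{bc})$ commute. On the second plane, their classes are $(m,0,0,0)$ and $(m,m,m',m')$. Lemma \ref{res} gives $m=m'$.
\end{proof}

\subsection{The cubic resolvent}\label{s2}
The map $x\mapsto(x_1^2,x_2^2,x_3^2,x_4^2)$ on $V^\circ$ induces $\kappa:P\to P_4$. On homology, $\kappa$ sends the basis vectors of $e_i\pm e_j$ to $t_{ij}$, and those of the short roots to $0$. The classical cubic resolvent of a quartic induces a homomorphism $\mathrm{res}:\Br_4\to\Br_3$, which sends $\sigma_1$ to a conjugate of $\sigma_1$. The composite $\mathrm{res}\circ\kappa$ is induced by
\begin{equation}\label{y}
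y(x)=(x_1^2x_2^2+x_3^2x_4^2,\ \ x_1^2x_3^2+x_2^2x_4^2,\ \ x_1^2x_4^2+x_2^2x_3^2).
\end{equation}

\begin{lemma}\label{geom}
The unordered triple $y(x)$, taken up to translation, depends only on the $W$-orbit of $x$. The resulting homomorphism $q':A\to\Br_3$ is conjugate to $q_1$.
\end{lemma}
\begin{proof}
We have $y_1-y_2=(x_1^2-x_4^2)(x_2^2-x_3^2)$, and similarly for the other differences. Up to sign, these are the products over the three maximal orthogonal sets of positive long roots. So their span is $W$-stable. The reflection $x_4\mapsto-x_4$ acts trivially on it, hence so does every reflection with a short root. The reflections $\pi(a)$ and $\pi(b)$ act by two different transpositions of $y_1,y_2,y_3$. This proves the first statement, and shows that $q'(a)\neq q'(b)$.

The $y_i$ remain distinct at a generic point of the mirror of a short root. So $q'(c)=q'(d)=1$. At a generic point of the mirror of a long root, exactly one difference vanishes, and it vanishes simply. So $q'(a^2)$ is conjugate to $\sigma_1^2$. Now Lemma \ref{br3} applies.
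\end{proof}

\begin{proposition}\label{descend}
Assume that $\Phi$ is the multiplication by an odd $m$. Then $m=\pm1$. If $m=1$, then $q_1\varphi$ is conjugate to $q_1$.
\end{proposition}
\begin{proof}
The elements $a^2$, $z_{ab}$, $(dc)z_{ab}(dc)^{-1}$ and $\Delta^2$ commute with $a^2$. Notice that $\pi(dc)$ fixes $e_2-e_3$ and sends $e_3-e_4$ to $e_1-e_2$. So the classes of their images under $\kappa\varphi$ are $m$ times
$$t_{23},\qquad t_{23}+t_{24}+t_{34},\qquad t_{12}+t_{13}+t_{23},\qquad 2\sum t_{ij}.$$
These are linearly independent. By Lemma \ref{br4}, $\kappa\varphi(a^2)$ is conjugate to $\sigma_1^{2m}$ in $\Br_4$. By Lemma \ref{geom}, $q_1\varphi(a^2)$ is conjugate to $\sigma_1^{2m}$ in $\Br_3$. The braids $q_1\varphi(a)$ and $q_1\varphi(b)$ have different permutations, since $\pi\varphi=\pi$. Lemma \ref{br3} shows that $m=\pm1$ and that this pair is conjugate to $(\sigma_1^m,\sigma_2^m)$.

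The braid $q_1\varphi(d)$ commutes with this pair, so it is central. On $P$, the map $\ell_1$ is twice the sum of the coordinates of the long roots. Hence $q_1\varphi(d)$ has exponent sum $\frac12\ell_1\varphi(d^2)=0$. Therefore $q_1\varphi(d)=q_1\varphi(c)=1$.
\end{proof}

\subsection{From the centralizer to the whole group}\label{s3}

\begin{lemma}\label{fixC}
Assume that $\Phi$ is the identity. After conjugating $\varphi$ by an element of $P$, it is the identity on $C$.
\end{lemma}
\begin{proof}
Lemma \ref{torus}, applied to $\varphi(T_b)$ and $\varphi(\Delta^2)\Delta^{-2}$, gives $\varphi(\Delta^2)=\Delta^2$. By Theorem \ref{bessis}, a conjugate $\psi$ of $\varphi$ fixes $\rho$, and hence preserves $C$. By Proposition \ref{descend}, $q_1\psi$ is conjugate to $q_1$. By Lemma \ref{C}, $\psi|_C$ is then an inner automorphism of $C$. Thus there is $g\in A$ with $\varphi(x)=gxg^{-1}$ for all $x\in C$.

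Since $\pi\varphi=\pi$, the element $\pi(g)$ commutes with $\pi(\delta)$ and $\pi(bc)$. The Coxeter element $\pi(\delta)$ generates its own centralizer \cite{Springer}, so $\pi(g)=\pi(\delta)^j$. The map $W\to S_3$ induced by $q_1$ sends $\pi(\delta)$ to a $3$-cycle and $\pi(bc)$ to a transposition. Hence $3$ divides $j$. Then $\delta^j$ is central in $C$, and we can replace $g$ by $g\delta^{-j}\in P$.
\end{proof}

\begin{proposition}\label{inner}
If $\Phi$ is the identity, then $\varphi$ is an inner automorphism.
\end{proposition}
\begin{proof}
Conjugation by $P$ changes neither $\pi\varphi$ nor $\Phi$. So we may assume that $\varphi$ fixes $\delta$ and $\mu:=bc$. We show that $\varphi$ is the identity.

First we show that $\varphi(b),\varphi(c)\in X$. The group $T_b$ in \eqref{tori} commutes with $\mu^2$, and hence so does $\varphi(T_b)$. By Theorem \ref{parab} (iii), $\varphi(T_b)$ normalizes $X$. Put $g=\varphi(b^2)$, and let $r$ be the retraction of \S\ref{sec:par}. For $n\in\varphi(T_b)$, the element $nr(g)n^{-1}$ lies in $P\cap X$. Therefore
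$$nr(g)n^{-1}=r\big(nr(g)n^{-1}\big)=r(ngn^{-1})=r(g).$$
So $r(g)^{-1}g$ centralizes $\varphi(T_b)$. Its class is zero, because $[g]=t_{\pi(b)}$. By Lemma \ref{torus}, $g=r(g)\in X$. By Theorem \ref{parab} (ii), $\varphi(b)\in X$. Using $T_c$, we get $\varphi(c)\in X$.

Next we show that $\varphi(b)$ is conjugate to $b$ in $X$. Since $b$ commutes with $d$, the element $\varphi(b)$ lies in $Y=X\cap\varphi(d)X\varphi(d)^{-1}$. By Theorem \ref{parab} (i) and (iv), $Y$ is a parabolic subgroup of $X$. The plane spanned by $e_3,e_4$ meets its image under $\pi(d)$ in the line of $e_3-e_4$. Hence $\pi(Y)=\langle\pi(b)\rangle$, and $Y$ is generated by an $X$-conjugate of $b$. As $[\varphi(b^2)]=t_{\pi(b)}$, this conjugate equals $\varphi(b)$. Using $a$ in place of $d$, we see that $\varphi(c)$ is conjugate to $c$ in $X$.

Write $\varphi(b)=hbh^{-1}$ with $h\in X$. We work in the free product
$$X/\langle\mu^2\rangle=\langle b\rangle*\langle\mu\mid\mu^2\rangle .$$
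The image of $h$ has the form $\mu^\epsilon h'b^j$ with $\epsilon\in\{0,1\}$. Here $h'$ is either trivial, or a reduced word which begins with a power of $b$ and ends with $\mu$. The image of $\varphi(c)=\varphi(b)^{-1}\mu$ is conjugate to $b^{-1}h'^{-1}\mu h'$. If $h'\neq1$, this word is cyclically reduced with at least six syllables, so it is not conjugate to $c=b^{-1}\mu$. Thus $h'=1$ and $\varphi(b)=\mu^\epsilon b\mu^{-\epsilon}$. Since $\pi(\mu)$ does not commute with $\pi(b)$, we have $\epsilon=0$.

Hence $\varphi$ fixes $b$, $c$ and $\delta$. It also fixes $a=\delta^{-1}b\delta$ and $d=\delta c\delta^{-1}$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
Let $\varphi$ be an endomorphism of the Artin group of type $F_4$. Then exactly one of the following holds.
\begin{enumerate}
\item $\varphi$ factors through $q:A\to\Br_3\times\Br_3$.
\item $\varphi$ is standard. That is, up to an inner automorphism and the symmetry $\gamma$, it is given by
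$$a\mapsto a^\varepsilon\Delta^k,\quad b\mapsto b^\varepsilon\Delta^k,\quad c\mapsto c^\varepsilon\Delta^l,\quad d\mapsto d^\varepsilon\Delta^l$$
with $\varepsilon=\pm1$ and $k,l\in\Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
A standard endomorphism is non-degenerate. Conversely, let $\varphi$ be non-degenerate. By Theorem \ref{targets} (2), we may assume that $\pi\varphi=\pi$. By Propositions \ref{scalar} and \ref{descend}, we may also assume that $\Phi=\pm1$. The automorphism $\iota$ satisfies $\pi\iota=\pi$ and acts on $H_1(P)$ by $-1$. So we may assume that $\Phi=1$, and Proposition \ref{inner} applies.
\end{proof}

\begin{corollary}
An endomorphism $\varphi$ of $A$ is injective as soon as $\varphi(b)$ and $\varphi(c)$ do not commute.
\end{corollary}
\begin{proof}
The kernel of a standard endomorphism is central, and $\Delta$ is sent to $\Delta^{\varepsilon+12(k+l)}\neq1$.
\end{proof}

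\section{Holomorphic self-maps of the regular orbit space}\label{sec:hol}

The group $\C^*$ acts on $M$ by $t\cdot Wx=W\sqrt t\,x$, and an orbit represents $\Delta$. The orthogonal map which reverses the order of the unit simple roots normalizes $W$. It gives an automorphism $\hat\gamma$ of $M$ which induces $\gamma$. Let $j_1:M\to\C$ be the $j$-invariant of the triple \eqref{y}, that is, its class up to affine transformations. We put $j=(j_1,j_1\hat\gamma):M\to\C^2$.

\begin{definition}
Following Lin \cite{Lin2}, we call $F:M\to M$ \emph{tame} if $F(x)=\lambda(x)\cdot x$ or $F(x)=\lambda(x)\cdot\hat\gamma(x)$ for a holomorphic function $\lambda:M\to\C^*$.
\end{definition}

\begin{theorem}\label{hol}
Let $F:M\to M$ be holomorphic. Then either $F$ is tame, or it maps each connected component of each fiber of $j$ into a single $\C^*$-orbit.
\end{theorem}
\begin{proof}
We regard roots as linear forms. By the big Picard theorem, a holomorphic function on a smooth quasi-projective variety is regular if it omits two values.

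Suppose that $F_*$ is standard. Let $D_1$ and $D_2$ be the products of all long roots and of all short roots. These are functions on $M$ with winding numbers $\ell_1$ and $\ell_2$. Replacing $F$ by $\hat\gamma F$ and by $(D_1^kD_2^l)\cdot F$ if necessary, we may assume that $F_*$ is conjugate to the identity or to $\iota$. Then $F$ has a $W$-equivariant lift $\tilde F:V^\circ\to V^\circ$, which acts on $H_1(V^\circ)$ by $\varepsilon=\pm1$.

Let $\alpha,\beta$ be adjacent simple roots, and put $t=\alpha/\beta$. Since $\alpha+\beta$ is a root, the function $f=(\alpha\circ\tilde F)/(\beta\circ\tilde F)$ omits $0$ and $-1$. So $f$ and $1+f$ are regular units on $V^\circ$. Their winding numbers give
$$f=c_1t^\varepsilon,\qquad 1+f=c_2(1+t)^\varepsilon\qquad(c_1,c_2\in\C^*).$$
This forces $\varepsilon=1$ and $c_1=1$. Hence $(\alpha\circ\tilde F)/\alpha$ is the same function $\lambda$ for all simple roots, and $\tilde F(x)=\lambda(x)x$. By equivariance, $\lambda$ is $W$-invariant. So $F$ is tame.

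Otherwise $F_*$ factors through $q$, by Theorem \ref{main}. Let $L$ be the smooth locus of an irreducible component of a fiber of $V^\circ\to M\to\C^2$. Along $L$, the two triples defining $j$ move only by affine transformations. By Lemma \ref{geom}, $q$ sends $\pi_1(L)$ into the center of $\Br_3\times\Br_3$. So $F_*\pi_1(L)$ is abelian. On a connected finite cover $L'$ of $L$, the map $F$ lifts to $V^\circ$, and we obtain regular functions $f:L'\to\C\setminus\{0,-1\}$ as above. If such an $f$ were not constant, the abelian group $f_*\pi_1(L')$ would have finite index in a free group of rank two. Hence all these ratios are constant, and $F(L)$ lies in one $\C^*$-orbit. The statement follows by continuity.
\end{proof}

\section{Examples}\label{sec:ex}

We have $\Br_3=\langle x,y\mid x^2=y^3\rangle$ with $x=\sigma_1\sigma_2\sigma_1$ and $y=\sigma_1\sigma_2$. So an endomorphism in Theorem \ref{main} (1) is the same as two solutions of $x^2=y^3$ in $A$ which commute with each other. In the examples below, the second solution is trivial.

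\subsection{Two retractions}
The solution $(aba,ab)$ gives the retraction of $A$ onto $A_{ab}$. The solution $(bc\,\delta,\delta)$ gives a retraction onto $C$, by Lemma \ref{C}.

\subsection{Roots of the central element}
For every $g\in A$, the pair $(g\delta^3g^{-1},\delta^2)$ is a solution, since both sides equal $\Delta$. The image is non-abelian unless these two elements commute. Thus the degenerate endomorphisms include a family with an arbitrary element of $A$ as a parameter.

\subsection{A holomorphic map which is not tame}
The regular orbit space of $G_8$ is isomorphic to the space of unordered triples of distinct points of $\C$ up to translation \cite{BMR}. It is mapped into $M$ by the inclusion of the $\sqrt{-1}$-eigenspace of $\pi(\rho)$. Composing with the map of Lemma \ref{geom}, we obtain a holomorphic self-map $F$ of $M$ with two-dimensional image. The image of $\pi F_*$ is $G_8$. So the second case of Theorem \ref{hol} occurs even when $F_*$ has non-abelian image.

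\begin{thebibliography}{99}
\bibitem{Artin} Artin, Emil, {\it Braids and permutations}, Ann. of Math. (2) {\bf 48} (1947), 643--649.
\bibitem{BM} Bell, Robert W.; Margalit, Dan, {\it Braid groups and the co-Hopfian property}, J. Algebra {\bf 303} (2006), 275--294.
\bibitem{Bessis} Bessis, David, {\it Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. (2) {\bf 181} (2015), 809--904.
\bibitem{BLM} Birman, Joan S.; Lubotzky, Alex; McCarthy, John, {\it Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. {\bf 50} (1983), 1107--1120.
\bibitem{Brieskorn} Brieskorn, Egbert, {\it Die Fundamentalgruppe des Raumes der regul\"aren Orbits einer endlichen komplexen Spiegelungsgruppe}, Invent. Math. {\bf 12} (1971), 57--61.
\bibitem{BS} Brieskorn, Egbert; Saito, Kyoji, {\it Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. {\bf 17} (1972), 245--271.
\bibitem{BMR} Brou\'e, Michel; Malle, Gunter; Rouquier, Rapha\"el, {\it Complex reflection groups, braid groups, Hecke algebras}, J. Reine Angew. Math. {\bf 500} (1998), 127--190.
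\bibitem{Castel} Castel, Fabrice, {\it Geometric representations of the braid groups}, Ast\'erisque {\bf 378} (2016).
\bibitem{CP} Castel, Fabrice; Paris, Luis, {\it Endomorphisms of Artin groups of type $D$}, preprint, 2023.
\bibitem{CKM} Chen, Lei; Kordek, Kevin; Margalit, Dan, {\it Homomorphisms between braid groups}, arXiv:1910.00712.
\bibitem{CohenParis} Cohen, Arjeh M.; Paris, Luis, {\it On a theorem of Artin}, J. Group Theory {\bf 6} (2003), 421--441.
\bibitem{CS} Conway, John H.; Smith, Derek A., {\it On quaternions and octonions}, A K Peters, 2003.
\bibitem{CGGW} Cumplido, Mar\'ia; Gebhardt, Volker; Gonz\'alez-Meneses, Juan; Wiest, Bert, {\it On parabolic subgroups of Artin--Tits groups of spherical type}, Adv. Math. {\bf 352} (2019), 572--610.
\bibitem{Deligne} Deligne, Pierre, {\it Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. {\bf 17} (1972), 273--302.
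\bibitem{DHMS} De Pool, Rodrigo; Huxford, Peter; Minahan, Daniel; Schillewaert, Jeroen, {\it Rigidity of maps between configuration spaces}, arXiv:2607.05826.
\bibitem{DG} Dyer, Joan L.; Grossman, Edna K., {\it The automorphism groups of the braid groups}, Amer. J. Math. {\bf 103} (1981), 1151--1169.
\bibitem{Falk} Falk, Michael, {\it Arrangements and cohomology}, Ann. Comb. {\bf 1} (1997), 135--157.
\bibitem{FM} Farb, Benson; Margalit, Dan, {\it A primer on mapping class groups}, Princeton University Press, 2012.
\bibitem{Godelle} Godelle, Eddy, {\it Normalisateur et groupe d'Artin de type sph\'erique}, J. Algebra {\bf 269} (2003), 263--274.
\bibitem{IM} Ivanov, Nikolai V.; McCarthy, John D., {\it On injective homomorphisms between Teichm\"uller modular groups I}, Invent. Math. {\bf 135} (1999), 425--486.
\bibitem{Lin1} Lin, Vladimir, {\it Braids and permutations}, arXiv:math/0404528.
\bibitem{Lin2} Lin, Vladimir, {\it Configuration spaces of $\C$ and $\C\mathrm P^1$: some analytic properties}, arXiv:math/0403120.
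\bibitem{Marin} Marin, Ivan, {\it On the residual nilpotence of pure Artin groups}, J. Group Theory {\bf 9} (2006), 483--485.
\bibitem{Orevkov} Orevkov, Stepan Yu., {\it Homomorphisms of commutator subgroups of braid groups with small number of strings}, Ann. Fac. Sci. Toulouse Math. (6) {\bf 33} (2024).
\bibitem{PS} Paris, Luis; Soroko, Ignat, {\it Endomorphisms of Artin groups of type $B_n$}, preprint, 2024.
\bibitem{Springer} Springer, T. A., {\it Regular elements of finite reflection groups}, Invent. Math. {\bf 25} (1974), 159--198.
\bibitem{Zinde} Zinde, V. M., {\it Holomorphic mappings of the spaces of regular orbits of Coxeter groups of series $B$ and $D$}, Sibirsk. Mat. Zh. {\bf 18} (1977).
\end{thebibliography}
\end{document}
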